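\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Combs and the Erd\H{o}s--Anning theorem]{Combs and the Erd\H{o}s--Anning theorem\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Erd\H{o}s--Anning theorem, an infinite Euclidean set with integer distances is collinear. D.~Eppstein extended this to strictly convex normed planes and to convex surfaces in $\R^3$. We show that both extensions fail in every higher dimension.

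For norms we also find the exact amount of smoothness which restores the theorem. It holds in all finite dimensional strictly convex spaces with modulus of smoothness $O(\tau^2)$, and $\tau^2$ cannot be replaced by any function of larger order. It also holds in $\ell_p^d$ for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integer distances}
A subset of a metric space is called \emph{integral} if all distances between its points are integers. The Erd\H{o}s--Anning theorem says that an infinite integral set lies on a line. It is known for
\begin{itemize}
\item Euclidean spaces of finite dimension, see \cite{AE,E},
\item finite dimensional normed spaces whose unit sphere is smooth and has nowhere vanishing Gauss curvature, see \cite{IR},
\item all strictly convex normed planes, see \cite{Ep},
\item convex surfaces in $\R^3$ and complete Riemannian surfaces of bounded genus, with geodesics in place of lines, see \cite{Ep}.
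\end{itemize}
The lattice $\Z^d\subset\ell_\infty^d$ shows that strict convexity cannot be dropped.

Eppstein's proofs in \cite{Ep} use planarity to bound the number of vertices of a weighted Voronoi diagram. For norms on $\R^3$ there is no such bound, see \cite{IKLM}. This leaves open whether the theorem holds for strictly convex norms and for convex hypersurfaces in higher dimensions. We answer both questions.

Recall that the \emph{modulus of smoothness} of a normed space $X$ is
$$\rho_X(\tau)=\sup\Big\{\frac{\|u+h\|+\|u-h\|}{2}-1\ \Big\vert\ \|u\|=1,\ \|h\|\le\tau\Big\}.$$
For $0<\alpha\le1$ we have $\rho_X(\tau)=O(\tau^{1+\alpha})$ exactly when the norm is of class $C^{1,\alpha}$ away from the origin, see \cite[Chapter IV]{DGZ}.

\begin{theorem}\label{Positive}
Let $X$ be a finite dimensional strictly convex normed space with $\rho_X(\tau)=O(\tau^2)$, or let $X=\ell_p^d$ with $1<p<\infty$. Then every infinite integral subset of $X$ lies on a line.
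\end{theorem}

This covers all strictly convex $C^2$ norms, with no assumption on curvature. The smoothness hypothesis is the best possible one.

\begin{theorem}\label{Norm}
Let $d\ge3$ and let $\psi$ be a positive function with $\psi(\tau)/\tau^2\to\infty$ as $\tau\to0$. There is a strictly convex normed space $X=(\R^d,\|\cdot\|)$ with $\rho_X(\tau)=O(\psi(\tau))$ as $\tau\to0$ which contains an infinite integral set with no three points on a line.
\end{theorem}

So in dimension at least three the Erd\H{o}s--Anning theorem holds for strictly convex norms of class $C^{1,1}$, and fails in the class $C^{1,\alpha}$ for every $\alpha<1$.

\begin{theorem}\label{Surface}
For every $d\ge4$ there is a convex hypersurface in $\R^d$ which, with its intrinsic metric, contains an infinite integral set with no three points on a shortest path.
\end{theorem}

The hypersurface we construct is not smooth, and we make no claim about smooth ones.

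We follow the scheme which Zolotov \cite{Z} introduced for self-contracted curves. He shows, by a Ramsey argument which ignores the ambient space, that a long self-contracted curve contains a large set with small rough angles ($\SRA$). What remains is to decide which spaces contain such sets. For integral sets the corresponding configuration is the following one.

\subsection{Combs and their presence in integral sets}

\begin{definition}
An infinite sequence $x_1,x_2,\dots$ in a metric space is a \emph{comb} if there are real numbers $t_n,s_n$ such that
$$d(x_m,x_n)=t_n-s_m\quad\text{for all }m<n,\qquad\text{and}\qquad\inf_n\,(t_n-s_n)>0.$$
We write $\delta_n=t_n-s_n$.
\end{definition}

A subsequence of a comb is a comb. For $l<m<n$ we have
\begin{equation}\label{excess}
d(x_l,x_m)+d(x_m,x_n)-d(x_l,x_n)=\delta_m,
\end{equation}
so one may picture $x_m$ as the tip of a tooth of length $\delta_m/2$ attached to a half-line.

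\begin{theorem}\label{Extract}
Let $S$ be a countably infinite integral subset of a metric space. Then $S$ contains a comb, or it contains a sequence of distinct points $x_n$ such that for every $a\in S$
$$d(a,x_n)=d(a,x_m)+d(x_m,x_n)\quad\text{whenever $m$ is large enough and $n>m$.}$$
\end{theorem}

The proof starts from the observation of Erd\H{o}s \cite{E} that the difference of the distances to two points of $S$ takes finitely many values on $S$.

\subsection{Spaces without combs}

\begin{theorem}\label{NoComb}
There are no combs in a finite dimensional normed space with $\rho_X(\tau)=O(\tau^2)$, and none in $\ell_p^d$ for $1<p<\infty$.
\end{theorem}

\begin{remark}
Combs are close relatives of sets with small angles. Suppose that a Euclidean comb has distances $z_n-z_m+\delta$, where $z_n$ is the last coordinate of $x_n$. After that coordinate is deleted, the distances become $(2\delta|z_n-z_m|+\delta^2)^{1/2}$. This is an infinite snowflake. It satisfies the condition $\SRA(\frac12)$ of \cite{Z}, and it cannot lie in a finite dimensional space by the theorem of Le Donne, Rajala and Walsberg \cite{LRW}.
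\end{remark}

\subsection{Spaces with combs}
The sets in Theorems \ref{Norm} and \ref{Surface} are combs. In Theorem \ref{Norm} with $d=3$ the points and their distances are
$$x_n=(a_n,\ a_n^2,\ na_n^2),\qquad\|x_n-x_m\|=na_n^2-ma_m^2+1\quad(m<n),$$
for a rapidly growing sequence of integers $a_n$. Both constructions single out a pair of indices by the signs of a linear functional, an idea which comes from the theory of cyclic polytopes, see \cite{G}.

Finite dimensional normed spaces and convex hypersurfaces contain no large $\SRA$ sets, see \cite{LRW,LOZ}. Our examples therefore show that the absence of such sets does not exclude combs.

\section{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or of a linear functional. A point of $\R^d=\R^{d-1}\times\R$ is written as $p=(w,z)$. We also regard $z=z(p)$ as a linear functional and call it the \emph{height}. A \emph{body} is a compact convex set with nonempty interior which is symmetric about the origin. A \emph{convex hypersurface} is the boundary of a closed convex set with nonempty interior. Its intrinsic metric is given by the lengths of curves in it.

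\section{Proofs of Theorems \ref{Extract}, \ref{NoComb}}

\begin{proof}[Proof of Theorem \ref{Extract}]
Fix $o\in S$. For each $a\in S$ color a point $x\in S$ by the integer $d(o,x)-d(a,x)$. Its absolute value is at most $d(o,a)$, so each of these countably many colorings has finitely many colors. By a diagonal argument there is a sequence of distinct points $x_n\in S$ on which each coloring is eventually constant. Denote the constant by $h(a)$. After passing to a subsequence we have
$$d(o,x_n)-d(x_m,x_n)=h(x_m)\quad\text{for all }m<n.$$

Put $t_n=d(o,x_n)$ and $s_n=h(x_n)$. Then $d(x_m,x_n)=t_n-s_m$ for $m<n$, and the numbers $t_n-s_n$ are nonnegative integers. If infinitely many of them are positive, we have found a comb. Otherwise, for $a\in S$, large $m$ and $n>m$,
\[
d(x_m,x_n)=t_n-t_m=d(a,x_n)-d(a,x_m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoComb}]
Suppose that $(x_n)$ is a comb. In the case of $\ell_p^d$ we first pass to a subsequence and change signs of coordinates, so that every coordinate of $x_n$ is nondecreasing in $n$. In both cases we may assume that $x_1=0$ and $s_1=0$. Then $t_n=\|x_n\|$ for $n\ge2$.

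By \eqref{excess} we have $2d(x_m,x_n)\ge\delta_m$ for $2\le m<n$. So these points are uniformly separated and $t_n\to\infty$. Passing to a subsequence which keeps $x_1$, we assume that $u_n=x_n/t_n$ converges to a unit vector $v$.

Let $f_n$ be a functional of norm one with $f_n(u_n)=1$. The norm is smooth, so $f_n$ converges to the functional $f$ of norm one with $f(v)=1$. Put $g_n=f_n-f$, and note that
\begin{equation}\label{signs}
g_n(v)\le0\le g_n(u_n).
\end{equation}
For $m<n$ we have $s_m=\|x_n\|-\|x_n-x_m\|$. Letting $n\to\infty$ and using that the norm is $C^1$ near $v$, we get $s_m=f(x_m)$ for all $m$. Hence
$$\delta_n=t_n\,g_n(u_n)\le t_n\,g_n(u_n-v).$$
Let $V$ be the linear span of the comb. Since $u_n-v\in V$ tends to zero and $\inf\delta_n>0$,
\begin{equation}\label{big}
t_n\,\big\|g_n|_V\big\|\to\infty.
\end{equation}

\emph{Case A: $\rho_X(\tau)=O(\tau^2)$.} For $m<n$ we have $\|x_n\pm x_m\|\ge t_n\pm f_n(x_m)$. Therefore
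$$g_n(x_m)=\|x_n-x_m\|-t_n+f_n(x_m)$$
satisfies
$$0\le g_n(x_m)\le\|x_n-x_m\|+\|x_n+x_m\|-2t_n\le2t_n\,\rho_X(\|x_m\|/t_n).$$
So $t_ng_n(x_m)$ is bounded for each fixed $m$. Finitely many of the $x_m$ span $V$, and this contradicts \eqref{big}.

\emph{Case B: $X=\ell_p^d$.} We denote coordinates by upper indices, so that $0\le x_m^i\le x_n^i$ for $m<n$ and
$$g_n^i=(u_n^i)^{p-1}-(v^i)^{p-1}.$$
We may assume that for each $i$ the sign ($+$, $-$ or $0$) of $u_n^i-v^i$ is the same for all $n\ge2$. It is also the sign of $g_n^i$.

Since $y\le1-(1-y)^p\le py$ for $0\le y\le1$, for $n>2$ we can write
$$(x_n^i)^p-(x_n^i-x_2^i)^p=p\,\kappa_n^i\,(x_n^i)^{p-1}x_2^i,\qquad\tfrac1p\le\kappa_n^i\le1,$$
where $\kappa_n^i=1$ if $x_2^i=0$. If $v^i>0$ then $\kappa_n^i=1+O(1/t_n)$. The sum of the left-hand sides over $i$ is $t_n^p-(t_n-s_2)^p$. Dividing by $pt_n^{p-1}$ we get
$$\sum_i\kappa_n^if_n^ix_2^i=s_2+O(1/t_n).$$
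We also have $\sum_i\kappa_n^if^ix_2^i=s_2+O(1/t_n)$, because $f^i=0$ when $v^i=0$. Thus
\begin{equation}\label{lp}
\sum_i\kappa_n^ig_n^iu_2^i=O(1/t_n).
\end{equation}

Take a subsequence along which $g_n/|g_n|\to g$ and $\kappa_n^i\to\kappa^i$. By \eqref{big} and \eqref{lp} we have $\sum_i\kappa^ig^iu_2^i=0$. By \eqref{signs} we have $\sum_i\kappa^ig^iv^i=g(v)=0$. Hence
$$\sum_i\kappa^ig^i(u_2^i-v^i)=0.$$
But $g\ne0$, and every term with $g^i\ne0$ is positive. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Norm}}
In this section $e=(0,1)\in\R^{d-1}\times\R$. The unit ball will be a sum $M+L$. The body $L$ comes from Lemma \ref{Body} and provides the smoothness. The body $M$ comes from Lemma \ref{Interp} and makes the sphere pass through the vectors described in Lemma \ref{Points}.

\begin{lemma}\label{Body}
Let $\psi$ be as in Theorem \ref{Norm}. There is a strictly convex body $L\subset\R^d$ with the following properties.
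\begin{enumerate}
\item For every body $M$, the norm with unit ball $M+L$ has modulus of smoothness $O(\psi(\tau))$ as $\tau\to0$.
\item Let $y(f)$ be the point of $L$ at which a functional $f\ne0$ is maximal. Then $y(z)=e/2$, and $|y(f)-e/2|=o(|f-z|)$ as $f\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tau_j>0$ with $\tau_{j+1}\le\tau_j/2$ and $\psi(\tau)\ge(j+3)\tau^2$ for $\tau\le\tau_j$. The function
$$\omega(\tau)=\tau+\sum_{j\ge1}\min\{\tau,\tau_j\}$$
is continuous, concave and strictly increasing. It satisfies $\omega(0)=0$ and $\omega(\tau)/\tau\to\infty$ as $\tau\to0$. For $\tau_{j+1}<\tau\le\tau_j$ we have $\omega(\tau)\le(j+3)\tau$. So $\tau\omega(\tau)\le\psi(\tau)$ for $\tau\le\tau_1$. Put
$$F(w,z)=4z^2+\int_0^{|w|}\omega(\tau)\,d\tau,\qquad L=\{F\le1\}.$$
The function $F$ is strictly convex, and $\nabla F=(\omega(|w|)w/|w|,\,8z)$.

(1) If $|w|\ge|w'|>0$ and $r=|w-w'|$, concavity of $\omega$ gives
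$$\Big|\omega(|w|)\frac{w}{|w|}-\omega(|w'|)\frac{w'}{|w'|}\Big|\le\omega(r)+\omega(|w'|)\min\Big\{2,\frac r{|w'|}\Big\}\le3\omega(r).$$
Hence $\nabla F$ has modulus of continuity $11\omega$.

Let $u=c+y$ be a boundary point of $M+L$, where $c\in M$ and $y\in L$. Let $f$ be a supporting functional at $u$ with $f(u)=1$. Then $f$ supports $L$ at $y$. If $f(h)=0$, we get $F(y+h)\le A$ with $A=1+11|h|\omega(|h|)$. Thus $y+h\in AL$ and $\|u+h\|\le A$.

For arbitrary $h$ with $\|h\|\le\tau\le\frac12$ write $h=f(h)u+h'$, where $f(h')=0$. Then
$$\|u\pm h\|=(1\pm f(h))\,\Big\|u\pm\frac{h'}{1\pm f(h)}\Big\|\le1\pm f(h)+C\tau\omega(\tau),$$
with $C$ independent of $u$, $h$ and $\tau$. Adding the two inequalities proves (1).

(2) Let $f=\la\gamma,w\ra+\beta z$ with $\beta\ge\frac12$. At the point $y(f)=(w,z)$ the gradient of $F$ is a positive multiple of $(\gamma,\beta)$. So $0<z\le\frac12$ and $\omega(|w|)=8z|\gamma|/\beta\le8|\gamma|$. This gives $|w|=o(|\gamma|)$. The equation $F(w,z)=1$ then gives $\frac12-z=o(|\gamma|)$.
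\end{proof}

\begin{lemma}\label{Interp}
For $i\in\N\cup\{\infty\}$ let $c_i\in\R^d$ and let $g_i$ be a linear functional. Suppose that $c_i\to c_\infty$, $g_i\to g_\infty$, $g_i(c_i)=1$, and $|g_i(c_j)|<1$ for $i\ne j$. Then there is a strictly convex body $M$ which contains all $c_i$ and on which all $g_i$ are at most $1$.
\end{lemma}

\begin{proof}
Put $\pi_i(y)=y-g_i(y)c_i$. For finite $i$ we have $\sup_{j\ne i}|g_i(c_j)|<1$. So for some $0<\eps_i<1/i$ the function
$$E_i(y)=g_i(y)^2+\eps_i|\pi_i(y)|^2$$
is at most $1$ at every $c_j$. Next put
$$E_\infty(y)=g_\infty(y)^2+\sum_{k\ge1}\eps'_k\big(\max\{|\pi_\infty(y)|-\tfrac1k,\,0\}\big)^2.$$
The $k$-th term of the sum is nonzero at only finitely many $c_j$, and it vanishes at $c_\infty$. Choose $0<\eps_k'<2^{-k}$ so that this term is at most $2^{-k}(1-g_\infty(c_j)^2)$ at every $c_j$. Then $E_\infty(c_j)\le1$ for all $j$.

All the functions $E_i$, including $E_\infty$, are even and strictly convex. Since $E_i\to g_\infty^2\le E_\infty$ pointwise, the supremum $E=\sup_{i\le\infty}E_i$ is finite and is attained at every point. Therefore $E$ is strictly convex, and we take $M=\{E\le1\}$.
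\end{proof}

Let $a_1,a_2,\dots$ be positive integers with $a_{n+1}\ge100a_n$. Put
$$z_n=na_n^2,\qquad x_n=(a_n,a_n^2,0,\dots,0,z_n)\in\Z^d.$$
An \emph{index} $P$ is either a pair $(m,n)$ with $m<n$, which has \emph{level} $n$, or the symbol $\infty$, which has level $\infty$. We put
$$u_{(m,n)}=\frac{x_n-x_m}{z_n-z_m+1},\qquad u_\infty=e,\qquad f_\infty=z.$$
Since $z_n-z_m\ge n(a_n^2-a_m^2)$, the $w$-component of $u_{(m,n)}$ has length at most $\sqrt2/n$. Hence $|u_P|\le2$, and $u_P\to e$ as the level of $P$ grows.

\begin{lemma}\label{Points}
For each pair $P$ there is a functional $f_P$ with $f_P(u_P)=1$ such that the following holds.
\begin{enumerate}
\item If $P$ has level $n$, then $|f_P-z|\le\gamma_n$, where $\gamma_n=10(n+a_{n-1})/a_n^2$.
\item If $P\ne P'$ are indices and $k$ is the smaller of their levels, then
$$1-f_P(u_{P'})\ge\frac1{ka_k^4}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
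Fix $P=(m,n)$ and put $r_j=2n+1-2j$. Denote the first two coordinates in $\R^d$ by $a$ and $b$, and consider the functional
$$q=(2n+1)b-2z-2r_ma_m\,a.$$
Its values at our points are the integers
$$p_j=q(x_j)=r_ja_j^2-2r_ma_ma_j.$$

We claim that $p_j$ decreases until $j=m$, increases until $j=n$, and decreases afterwards. For $j<n$ we have $0<r_j\le3r_{j+1}$, and so $r_{j+1}a_{j+1}\ge30r_ja_j$. It follows that
\begin{align}
p_j-p_{j+1}&\ge r_ma_m(a_{j+1}-2a_j)>0&&\text{for }j<m,\label{down1}\\
p_{j+1}-p_j&\ge a_{j+1}(r_{j+1}a_{j+1}-3r_ja_j)\ge0.9\,r_{j+1}a_{j+1}^2&&\text{for }m\le j<n,\label{up}\\
p_j-p_{j+1}&\ge r_ja_j^2-r_{j+1}a_{j+1}^2\ge\tfrac12|r_{j+1}|a_{j+1}^2&&\text{for }j\ge n.\label{down2}
\end{align}
This proves the claim. Put $N=p_n-p_m$. Then $p_j-p_i\le N$ whenever $i\le j$. Since $r_n=1$, we also have $0.9a_n^2\le N\le a_n^2$.

Define $f_P=z+q/N$. Then $f_P(u_P)=1$, and (1) follows from $r_ma_m\le3a_{n-1}$.

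For $P'=(i,j)\ne P$ we have
$$1-f_P(u_{P'})=\frac{N-(p_j-p_i)}{N(z_j-z_i+1)}\ge\frac{N-(p_j-p_i)}{Nja_j^2}.$$
We estimate the numerator in three cases.
\begin{itemize}
\item If $j=n$, it equals $p_i-p_m\ge1$. So the fraction is at least $1/(na_n^4)$.
\item If $j<n$, it is at least $p_n-p_{n-1}\ge0.9N$ by \eqref{down1} and \eqref{up}. So the fraction is at least $0.9/(ja_j^2)$.
\item If $j>n$, it is at least $p_{j-1}-p_j\ge\frac12|r_j|a_j^2$ by \eqref{down2}. As $|r_j|/j\ge1/(n+1)$, the fraction is at least $1/(2(n+1)a_n^2)$.
\end{itemize}
Finally, $1-f_P(u_\infty)=2/N$ and $1-f_\infty(u_P)\ge1/z_n$. In all cases (2) holds, because $a_k\ge100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Norm}]
Take $L$ and $y(\cdot)$ from Lemma \ref{Body}. The function
$$\theta(\gamma)=\frac1\gamma\,\sup\big\{|y(f)-e/2|\ \big\vert\ |f-z|\le\gamma\big\}$$
tends to zero as $\gamma\to0$. Set $a_1=1$, and choose $a_2,a_3,\dots$ one after another so large that the sequence $\gamma_n$ decreases and
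$$400\,n(n+a_{n-1})^2\,\theta(\gamma_n)<1,\qquad\text{that is,}\qquad4\gamma_n^2\theta(\gamma_n)<\frac1{na_n^4}.$$

For every index $P$ put $y_P=y(f_P)$ and $c_P=u_P-y_P$. The vectors $c_P$ have height at least $\frac14$, and their lengths are bounded independently of the choice of the $a_n$. By taking $a_2$ large we therefore also achieve $f_P(c_{P'})>0$ for all $P,P'$.

Let $P\ne P'$, and let $k$ be the smaller of their levels. Since $f_{P'}(y_P-y_{P'})\le0$,
$$f_P(y_P-y_{P'})\le(f_P-f_{P'})(y_P-y_{P'})\le4\gamma_k^2\theta(\gamma_k)<f_P(u_P-u_{P'}).$$
The last inequality uses Lemma \ref{Points}(2). Thus $0<f_P(c_{P'})<f_P(c_P)$. As the level grows, $c_P\to c_\infty$ and $f_P\to f_\infty$. So Lemma \ref{Interp} applies to the vectors $c_P$ and the functionals $f_P/f_P(c_P)$. It gives a strictly convex body $M$ containing all $c_P$, on which $f_P$ is maximal at $c_P$.

Let $\|\cdot\|$ be the norm with unit ball $M+L$. It is strictly convex because both summands are, and its modulus of smoothness is $O(\psi)$ by Lemma \ref{Body}. The functional $f_P$ attains its maximum over $M+L$ at $c_P+y_P=u_P$. Hence $\|u_P\|=1$, which means that
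$$\|x_n-x_m\|=z_n-z_m+1\quad\text{for all }m<n.$$
The points $x_n$ project to distinct points of a parabola, so no three of them are collinear.
\end{proof}

\section{Proof of Theorem \ref{Surface}}
It suffices to treat $d=4$, since multiplying a hypersurface by $\R^{d-4}$ does not change the distances in it. We start with a cone and repeatedly replace its far end by a narrower one. Each replacement creates one new point of the comb.

For $k,c>0$ and $\nu\in S^2\subset\R^3$ put
$$C_k=\{(w,z)\mid |w|\le kz\},\qquad\lambda_k=\sqrt{1+k^2},\qquad\ell_{\nu,c}(w,z)=\la\nu,w\ra-cz.$$
We say that $K$ is a \emph{$k$-cone set} if $K=Q+C_k$, where $Q$ is a compact convex subset of $\{z\ge0\}$ containing the origin. Such a set lies between $C_k$ and a translate of $C_k$.

Let $F_K(\nu)\subset\partial K$ be the face of $K$ on which $\ell_{\nu,k}$ is maximal. It is the sum of the corresponding face of $Q$ and the half-line spanned by $(k\nu,1)$. If $\Phi$ is a function of the height, we write $\Phi(p)$ for $\Phi(z(p))$.

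\begin{lemma}\label{Facts}
Let $K=Q+C_k$ be a $k$-cone set.
\begin{enumerate}
\item A Lipschitz curve $\gamma$ in $\partial K$ satisfies $\lambda_k|(z\circ\gamma)'|\le|\gamma'|$ almost everywhere.
\item Every $p\in\partial K\setminus Q$ can be written as $q+s(k\nu,1)$ with $q\in Q$, $s>0$ and $\nu\in S^2$. In this case $p\in F_K(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A supporting functional of $K$ is nonpositive on $C_k$. So it has the form $\la\alpha,w\ra-\beta z$ with $\beta>0$ and $\beta\ge k|\alpha|$.

The velocity $(w',z')$ of $\gamma$ lies in the kernel of such a functional. Hence $|w'|\ge k|z'|$, which is (1).

For (2) write $p=q+c$ with $q\in Q$ and $c\in C_k\setminus\{0\}$. A supporting functional at $p$ must vanish at $c$. Therefore $c=s(k\nu,1)$, and the functional is a positive multiple of $\ell_{\nu,k}$.
\end{proof}

The next lemma chooses the new point $x$ and a ``fence'' $\partial G$ through which it will be reached.

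\begin{lemma}\label{Fence}
Let $K$ be a $k$-cone set. Let $\Phi:[0,\infty)\to\R$ be continuous, with $\Phi(z)-\lambda_kz$ constant for large $z$. Let $e\in S^2$ and $\eta>0$. For $m=1,\dots,n$ let $U_m\subset S^2$ be an open set containing a vector $\nu_m$ with $\la\nu_m,e\ra\ge\eta$.

Then there is $0<k'<k$ such that for every large $H$ there are an interior point $x$ of $K$ with $z(x)>H$ and an integer $T$, for which the compact sets
$$D=K\cap\{z\le H\},\qquad G=\{p\in\partial K\mid\Phi(p)+|p-x|\le T\}$$
have the following properties.
\begin{enumerate}
\item The number $\Phi(H)+\lambda_{k'}(z(x)-H)$ is an integer, and $T-|x|\to\infty$ as $H\to\infty$.
\item If $\la\nu,e\ra\ge\eta$, then $\ell_{\nu,k'}(x)>\max_{D\cup G}\ell_{\nu,k'}$.
\item If $\la\nu,e\ra\le-\eta$, then $\ell_{\nu,k'}<\max_D\ell_{\nu,k'}$ on $\{x\}\cup(G\setminus D)$.
\item For each $m$ there are $c>k'$, $\nu\in U_m$ and $p\in F_K(\nu)\cap(G\setminus D)$ such that
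$$\ell_{\nu_m,c}(p)=\ell_{\nu_m,c}(x)=\max_{D\cup G}\ell_{\nu_m,c}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the round cone.} For small $\eps>0$ put $k'=\eps^3$ and $x_0=(e/\eps,\,1/\eps^2)$. This is an interior point of $C_k$. Choose $T_0>|x_0|$ with
$$T_0^2-|x_0|^2=2(\lambda_kT_0-\eps^{-2}).$$
This is possible because the left-hand side is the smaller one for $T_0=|x_0|$ and the larger one for large $T_0$. Put
$$D_0=C_k\cap\{z\le1\},\qquad G_0=\{p\in\partial C_k\mid\lambda_kz(p)+|p-x_0|\le T_0\}.$$

Along the half-line $p=z\,(k\nu,1)$ the function $\lambda_kz+|p-x_0|$ is nondecreasing, unbounded, and starts below $T_0$. Squaring the equation $|p-x_0|=T_0-\lambda_kz$ shows that it takes the value $T_0$ only at
$$z=\zeta(\nu)=\frac1{1-\mu\la\nu,e\ra},\qquad\text{where}\quad\mu=\frac{k/\eps}{\lambda_kT_0-\eps^{-2}}\le\frac{k\eps}{\lambda_k-1}.$$
Hence $G_0=\{z\,(k\nu,1)\mid\nu\in S^2,\ 0\le z\le\zeta(\nu)\}$. If $\eps$ is small enough, the following four statements hold.

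(a) If $\la\nu,e\ra\ge\eta$, then $\ell_{\nu,k'}(x_0)\ge\eta/\eps-\eps>3k$, while $\ell_{\nu,k'}\le2k$ on $D_0\cup G_0$.

(b) If $\la\nu,e\ra\le-\eta$, then on $\{x_0\}\cup(G_0\cap\{z\ge1\})$
$$\ell_{\nu,k'}\le\frac{k(1-\eta^2/2)}{1-\mu}<k-k'=\max_{D_0}\ell_{\nu,k'}.$$
Indeed, $\ell_{\nu,k'}(x_0)<0$. A point $z\,(k\tilde\nu,1)\in G_0$ with $z\ge1$ has $\la\tilde\nu,e\ra\ge0$, so that $|\nu-\tilde\nu|\ge\eta$.

(c) For $k'\le c\le2\eps$,
$$\max_{G_0}\ell_{\nu_m,c}\ge\frac{k-c}{1-\mu\eta}>k-c=\max_{D_0}\ell_{\nu_m,c}>0,\qquad\text{and}\qquad\ell_{\nu_m,2\eps}(x_0)<0.$$

(d) If $k'\le c\le2\eps$ and $\ell_{\nu_m,c}\ge k-c$ at a point $z\,(k\tilde\nu,1)\in G_0$, then $\tilde\nu\in U_m$. Indeed, in this case $\la\tilde\nu,\nu_m\ra\ge(1-\mu)(1-2\eps/k)$.

We fix such an $\eps$.

\emph{Step 2: rescaling.} Let $T$ be an integer with $|T-HT_0|\le1$. Obtain $x$ from $Hx_0$ by changing the height by at most $1$, so that (1) holds. For large $H$ this is an interior point of $C_k\subset K$, and $z(x)>H$.

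As $H\to\infty$, we have $D/H\to D_0$ and $G/H\to G_0$ in the Hausdorff metric. For $G$ this holds because $\partial K$ is at a bounded distance from $\partial C_k$, the function $\Phi(z)-\lambda_kz$ is bounded, and the inequality defining $G_0$ is strict on a dense subset of $G_0$. The inequalities in (a) and (b) have gaps independent of $\nu$. So they imply (2) and (3) for large $H$.

It remains to prove (4). For large $H$ the continuous function
$$c\mapsto\ell_{\nu_m,c}(x)-\max_G\ell_{\nu_m,c}$$
is positive at $c=k'$ by (2), and negative at $c=2\eps$ by (c). Let $c\in(k',2\eps)$ be its zero, and let $p\in G$ be a point where the maximum is attained. By (c), this maximum exceeds $\max_D\ell_{\nu_m,c}$ when $H$ is large. So $p\notin D$.

By Lemma \ref{Facts}(2), we have $p=q+s(k\nu,1)\in F_K(\nu)$ with $q$ bounded. Let $H\to\infty$ along a sequence for which $p/H$, $\nu$ and $c$ converge. The limit of $p/H$ is a point as in (d), and $\tilde\nu$ is the limit of $\nu$. Since $U_m$ is open, $\nu\in U_m$ for all large $H$.
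\end{proof}

The following lemma is the only place where we need the sphere of directions to have dimension at least two.

\begin{lemma}\label{Signs}
There are vectors $e_j\in S^2$ and numbers $\eta_j>0$ such that the open sets
$$U_m^n=\{\nu\in S^2\mid\la\nu,e_m\ra>\eta_m,\ \ \la\nu,e_j\ra<-\eta_j\text{ for }m<j\le n\}$$
satisfy the following. For all $m\le n$ there is $\nu\in U_m^n$ with $\la\nu,e_{n+1}\ra>\eta_{n+1}$.
\end{lemma}

\begin{proof}
Let $e_j$ be the unit vector in the direction of $(1,j,j^2)$. For $m\le n$ let $\nu_{mn}$ be the unit vector for which $\la\nu_{mn},(1,j,j^2)\ra$, as a polynomial in $j$, is a positive multiple of
$$(j-m-\tfrac12)(j-n-\tfrac12).$$
Then $\la\nu_{mn},e_j\ra$ is positive for $j=m$ and $j=n+1$, negative in between, and never zero.

As $n\to\infty$, the vector $\nu_{mn}$ tends to the direction of $(m+\frac12,-1,0)$, which is not orthogonal to any $e_j$. So for each $j$ we can choose $\eta_j>0$ smaller than $|\la\nu_{mn},e_j\ra|$ for all $m\le j$ and $n\ge m$. The vector $\nu=\nu_{mn}$ is as required.
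\end{proof}

\begin{proof}[Proof of Theorem \ref{Surface}]
We construct by induction $k_n$-cone sets $K_1\supset K_2\supset\cdots$, heights $H_n$, points $x_n$, integers $t_n$, and strictly increasing piecewise linear functions $\Phi_n$ having slope $\lambda_{k_n}$ on $[H_n,\infty)$. Let $d_n$ be the intrinsic metric of $\partial K_n$. At stage $n$ we require the following.
\begin{enumerate}
\item[(i)] Every Lipschitz curve $\gamma$ in $\partial K_n$ satisfies $|(\Phi_n\circ\gamma)'|\le|\gamma'|$ almost everywhere.
\item[(ii)] The points $x_1,\dots,x_n$ lie in $\partial K_n$. The numbers $s_m=\Phi_n(x_m)$ are integers, $s_m<t_m$, and both $s_m$ and $t_m$ increase strictly with $m$. Moreover, $d_n(x_l,x_m)=t_m-s_l$ for $l<m\le n$.
\item[(iii)] If $m\le n$ and $\nu\in U_m^n$, then every $p\in F_{K_n}(\nu)$ is joined to $x_m$ by a curve in $\partial K_n$ of length $\Phi_n(p)-s_m$.
\end{enumerate}
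By (i), the height increases monotonically along a curve as in (iii) which starts at $x_m$.

We begin with $K_1=C_1$, $H_1=0$, $x_1=0$, $t_1=1$ and $\Phi_1(z)=\sqrt2\,z$.

Suppose that stage $n$ is complete. Write $K=K_n=Q+C_k$ and $\Phi=\Phi_n$. Apply Lemma \ref{Fence} with $e=e_{n+1}$, $\eta=\eta_{n+1}$ and $U_m=U_m^n$; the vectors $\nu_m$ are provided by Lemma \ref{Signs}. We take $H>H_n+1$ so large that
\begin{itemize}
\item $H$ exceeds all heights in $Q$, and $H>z(x_l)+d_n(x_l,x_m)$ for all $l,m\le n$,
\item $T>t_n$, and $\Phi(x_m)+|x_m-x|<T$ for all $m\le n$.
\end{itemize}
Put $x_{n+1}=x$, $t_{n+1}=T$, $H_{n+1}=H$, $k_{n+1}=k'$, and
$$K_{n+1}=K'=\conv(D\cup G\cup\{x\})+C_{k'}.$$
Let $\Phi_{n+1}=\Phi'$ agree with $\Phi$ on $[0,H]$ and have slope $\lambda_{k'}$ on $[H,\infty)$. The number $s_{n+1}=\Phi'(x)$ is an integer by Lemma \ref{Fence}(1), and it exceeds $s_n$.

We have $D\subset K'\subset K$. So $K'$ and $K$ coincide up to height $H$, and
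\begin{equation}\label{common}
K'\cap\partial K\subset\partial K'.
\end{equation}
Condition (i) for $K'$ follows from (i) for $K$ below the height $H$, and from Lemma \ref{Facts}(1) elsewhere. By the choice of $H$, the distances between $x_1,\dots,x_n$ do not change.

\emph{Condition} (iii). If $\nu\in U_{n+1}^{n+1}$, then by Lemma \ref{Fence}(2) the face $F_{K'}(\nu)$ is the half-line from $x$ in the direction $(k'\nu,1)$. Thus $x\in\partial K'$, and (iii) holds for $m=n+1$.

Now let $m\le n$ and $\nu\in U_m^{n+1}$. By Lemma \ref{Fence}(3), the functional $\ell_{\nu,k'}$ attains its maximum over $D\cup G\cup\{x\}$ only in $D$. Since $\ell_{\nu,k'}=\ell_{\nu,k}+(k-k')z$, it does so exactly on $F_K(\nu)\cap\{z=H\}$. Hence $F_{K'}(\nu)$ consists of the half-lines which start in this set and have direction $(k'\nu,1)$.

The starting point of such a half-line is joined to $x_m$ by a curve from stage $n$. This curve stays in $D$, so it lies in $\partial K'$ by \eqref{common}. Along the half-line itself $\Phi'$ grows at unit rate. This proves (iii).

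\emph{The upper bound for $d_{n+1}(x_m,x)$, where $m\le n$.} Take $c$, $\nu$ and $p$ from Lemma \ref{Fence}(4). Since $c>k'$, the functional $\ell_{\nu_m,c}$ is nonpositive on $C_{k'}$. So it supports $K'$ at both $p$ and $x$, and the segment $[p,x]$ lies in $\partial K'$.

Move from $p$ in the direction $-(k\nu,1)$ down to a point $p'$ of height $H$. The segment $[p',p]$ lies in $F_K(\nu)$, because $H$ exceeds all heights in $Q$. Its endpoints are in $K'$, so it lies in $\partial K'$ by \eqref{common}. Its length is $\Phi(p)-\Phi(p')$. As above, $x_m$ is joined to $p'$ in $\partial K'$ by a curve of length $\Phi(p')-s_m$. Since $p\in G$,
$$d_{n+1}(x_m,x)\le\Phi(p)-s_m+|p-x|\le T-s_m.$$
Also, (i) for $K'$ and the inequalities $z(p)>H$, $k'<k$ give
$$s_{n+1}\le\Phi'(p)+|p-x|<\Phi(p)+|p-x|\le t_{n+1}.$$

\emph{The lower bound.} Put
$$W=\conv(G\cup\{x\})\subset K',\qquad G^\circ=\{p\in\partial K\mid\Phi(p)+|p-x|<T\}.$$
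The set $G^\circ$ is open in $\partial K$ and contains $x_m$. As $x$ is an interior point of $K$, every point of $K$ sufficiently close to a given point of $G^\circ$ lies on a segment from $x$ to $G^\circ$. So $W$ and $K$ coincide near each point of $G^\circ$. In particular, $G^\circ$ is an open subset of $\partial W$.

A curve in $\partial K'$ from $x_m$ to $x$ avoids the interior of $W$. The nearest point projection to $W$ maps it to a curve in $\partial W$ with the same endpoints and no greater length. Let $p$ be the first point of the projected curve outside $G^\circ$. Then $p\in\partial K$ and $\Phi(p)+|p-x|=T$. Before $p$ the curve runs in $\partial K$, so by (i) for $K$ its total length is at least
$$\Phi(p)-s_m+|p-x|=T-s_m.$$
Thus $d_{n+1}(x_m,x_{n+1})=t_{n+1}-s_m$, and the induction is complete.

Let $K_\infty=\bigcap_nK_n$. It coincides with $K_n$ up to the height $H_{n+1}$. By the choice of that height, the intrinsic metric of $\partial K_\infty$ satisfies
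$$d(x_m,x_n)=t_n-s_m\in\Z\quad\text{for all }m<n.$$
For $l<m<n$ the largest of the three distances is $d(x_l,x_n)$, and $\delta_m\ge1$ in \eqref{excess}. So no three of the points lie on a shortest path.
\end{proof}

\section{Proof of Theorem \ref{Positive}}

\begin{proof}[Proof of Theorem \ref{Positive}]
Let $S\subset X$ be an infinite integral set. Its points are at distance at least $1$ from each other, so $S$ is countable. By Theorem \ref{NoComb} it contains no comb. Hence the second alternative of Theorem \ref{Extract} holds.

Given three points of $S$, we can choose $m<n$ so that
$$\|a-x_n\|=\|a-x_m\|+\|x_m-x_n\|$$
holds with each of the three in the role of $a$. By strict convexity, all three lie on the line through $x_m$ and $x_n$. Thus any three points of $S$ are collinear, and $S$ lies on a line.
\end{proof}

\end{document}
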